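\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
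\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\title{Unitary $W$-algebras and infinite-dimensional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which families of fields in a unitary vertex operator algebra can be integrated, together with the stress-energy tensor, to a smooth unitary representation of a Lie group with an exponential function.
Such a family must generate a sum of Virasoro algebras and current algebras.
In particular, there is no such group for $W_3$, for $W_{1+\infty}$, or for the Griess algebra of the moonshine module.
The obstruction already appears for a single Hermitian primary field of dimension $d\ge 3$ smeared with $g^{d-1}$.
If $g$ changes sign and has only simple zeros, the associated Schr\"odinger equation has no local solution for some smooth initial vectors.
If $g\ge 0$, we show that the smeared field does generate a unitary group preserving the smooth vectors of the vacuum representation.
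\end{abstract}

\tableofcontents

\section{Introduction}

The basic examples of unitary chiral conformal field theories can be studied through Lie algebras or through Lie groups.
Unitary positive-energy representations of the Virasoro algebra integrate to $\Diff_+(S^1)$, and those of affine Lie algebras integrate to loop groups \cite{GW84,GW85,TL99}.
Most chiral theories have further generating fields.
The best known examples are the $W$-algebras, beginning with Zamolodchikov's algebra $W_3$ (see \cite{Zam85,BS93}), and it is an old question whether their symmetries also have a group of finite transformations behind them.
The nonlinearity of the commutation relations does not settle the question, as the smeared fields still generate a Lie algebra of operators on a common invariant domain.
In this article we ask when that Lie algebra comes from a unitary representation of a Lie group.

Our main result is that the classical examples are the only ones.
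Suppose that a family of Hermitian fields, including the stress-energy tensor, is contained in the derivative of a smooth unitary representation of a Lie group with an exponential function.
Then these fields generate a sum of finitely many commuting pieces, each consisting of a Virasoro algebra and a (possibly trivial) current algebra.
The precise statement is Theorem \ref{thm: main}.
It applies to the vacuum representation of every simple unitary vertex operator algebra (VOA), and to every energy-bounded irreducible unitary module.
The group may be modelled on any locally convex space, and its Lie algebra may be larger than the one generated by the fields, so the obstruction cannot be removed by passing to a completion.

Two earlier results point in this direction.
Carpi, Tanimoto and Weiner showed that a primary field of dimension $d>2$ never satisfies a linear energy bound \cite{CTW22}, so the usual sufficient condition for integrability fails.
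At the algebraic level, inner derivations by differential operators of order at least two do not integrate to automorphisms of the algebra of differential operators (see \cite{GP05,Bek21}).
That statement concerns an uncompleted algebra, and it leaves room for completions such as those studied in \cite{Mon14,Bek21}.
Neither result determines what happens to the one-parameter groups in a Hilbert space representation.

We study these one-parameter groups through the Schr\"odinger equation for $H=Y(v,g^{d-1})$, where $v$ has dimension $d\ge3$.
In the coordinate $y=\int d\theta/g$, a wave packet of energy $p$ moves with speed of order $p^{d-2}$.
If it moves towards a simple zero of $g$, its conformal energy grows exponentially in the distance travelled.
Similar behavior is familiar for partial differential equations with degenerate dispersion (e.g.\ \cite{JO23}).
In an interacting theory we cannot follow the wave packet, but we can follow its center of energy, using a virial identity and the quantum energy inequality of Fewster and Hollands \cite{FH05}.
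This is enough to show that smooth vectors lose their smoothness immediately (Theorem \ref{thm: ill-posed}).

We also prove that the change of sign of $g$ is essential.
If $v$ is primary and $g\ge0$, then in the vacuum representation all powers of $H$ are essentially self-adjoint and $e^{itH}$ preserves the smooth vectors (Theorem \ref{thm: well-posed}).
This part builds on the local energy bounds of \cite{CTW22}.
We do not need the optimal energy bound assumed there, and instead start from the general bounds recently obtained in \cite{DRXZ26}.

In Section \ref{sec: fields} we fix notation and prove a local bound for fields of dimension at most two.
Section \ref{sec: ill-posed} contains the ill-posedness theorem, and in Section \ref{sec: groups} we deduce the classification and apply it to examples.
Section \ref{sec: well-posed} treats non-negative $g$, with one commutator estimate postponed to Appendix \ref{app: cutoff}.

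\section{Smeared fields and smooth vectors}\label{sec: fields}

In this section we collect the facts about unitary VOAs that we need.
General references are \cite{Kac98,CKLW18}.

\subsection{Unitary VOAs and energy bounds}

Throughout, $\cV=\bigoplus_{k\ge0}\cV(k)$ is a simple unitary VOA with vacuum $\Omega$, conformal vector $\nu$, PCT operator $\Theta$ and central charge $c>0$.
We have $\cV(0)=\bbC\Omega$ and $L_1\cV(1)=0$.
For $a$ homogeneous of dimension $d_a$ we use the shifted modes $a_m=a_{(m+d_a-1)}$, so that $\nu_m=L_m$.
They satisfy
\begin{equation}\label{eq: commutator}
[a_m,b_k]=\sum_{s=0}^{d_a+d_b-1}\binom{m+d_a-1}{s}(a_{(s)}b)_{m+k},
\qquad (L_{-1}a)_m=-(m+d_a)a_m .
\end{equation}
We will repeatedly use that the coefficients are polynomials in $m$ of known degree (cf.\ \cite[\S2.4]{RTT22}, where this is used to bound matrix coefficients).

A homogeneous vector $a$ is \textbf{quasi-primary} if $L_1a=0$, and \textbf{primary} if $L_ja=0$ for all $j\ge1$.
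A quasi-primary vector is \textbf{Hermitian} if $\Theta a=(-1)^{d_a}a$.
A \textbf{Virasoro vector} is a nonzero Hermitian quasi-primary $e\in\cV(2)$ with $e_{(1)}e=2e$.
Its modes satisfy the Virasoro relations with central charge $2\norm{e}^2$, and $\nu-e$ is either zero or a Virasoro vector whose modes commute with those of $e$ (cf.\ \cite{Miy96}).

Let $\cM$ be an irreducible unitary $\cV$-module, with Hilbert space completion $\cH$.
On $\cM$ we have $L_0\ge0$, and $a_m^*=a_{-m}$ for Hermitian $a$.
We write $\norm{\psi}_s=\norm{(1+L_0)^s\psi}$, and $\cH^s$ for the corresponding Hilbert space.
The \textbf{smooth vectors} form the Fr\'echet space $\cH^\infty=\bigcap_s\cH^s$.
We abbreviate $\ip{X}_\psi=\ip{X\psi,\psi}$.

We always assume that $\cM$ is \textbf{energy-bounded}: for each $a\in\cV$ there are $C$ and $r$ such that $\norm{a_m\psi}\le C(1+|m|)^r\norm{\psi}_r$ for all $m$ and $\psi$.
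For $\cM=\cV$ this is automatic by \cite[Theorem 1.1]{WY26}, which says that every simple unitary VOA is strongly local and in particular energy-bounded.
The smeared fields
\[
Y(a,f)=\sum_{m\in\bbZ}\hat f(m)a_m,\qquad T(f)=Y(\nu,f)
\]
then define jointly continuous maps $C^\infty(S^1)\times\cH^\infty\to\cH^\infty$.
They are symmetric when $a$ is Hermitian and $f$ is real.
Primes denote derivatives in the angle $\theta$, and $\int$ denotes the integral over $S^1$ with respect to $d\theta/2\pi$.

For each Hermitian quasi-primary $a$ there are $C$ and $s$ such that
\begin{equation}\label{eq: form bound}
|\ip{Y(a,\varphi)}_\psi|\le C\,\sup|\varphi|\;\norm{\psi}_s^2 .
\end{equation}
Indeed, for $m\ge0$ the mode $a_m$ annihilates all vectors of energy less than $m$, so that $\norm{a_m\psi}\le C(1+m)^{-2}\norm{\psi}_{2r+2}$.
Moreover $\ip{a_{-m}}_\psi$ is the complex conjugate of $\ip{a_m}_\psi$.

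\subsection{Diffeomorphism covariance and local bounds}

Let $G\in C^\infty(S^1)$ be strictly positive.
Set $\ell_G=\int 1/G$, and let $\gamma$ be a diffeomorphism of $S^1$ with $\gamma'=1/(\ell_GG)$.
By \cite{GW85,TL99}, $\gamma$ is implemented by a unitary $U$ which is bounded, together with its inverse, on every $\cH^s$.
The transformation laws of the stress-energy tensor and of primary fields (see \cite[Proposition 3.1]{FH05} and \cite[\S2.3]{CTW22}) give
\begin{align}
UT(G)U^*&=\ell_G^{-1}L_0+b_G, & b_G&=\frac c{24}\Big(\int G-\ell_G^{-1}-\int\frac{G'^2}{G}\Big),\label{eq: straighten T}\\
UY(a,\varphi)U^*&=\ell_G^{1-d_a}\,Y(a,\tilde\varphi), & \tilde\varphi\circ\gamma&=\varphi/G^{d_a-1},\label{eq: straighten primary}
\end{align}
where $a$ is primary.
Since $\int G\ge\ell_G^{-1}$, the first formula contains the \textbf{quantum energy inequality} of \cite{FH05},
\begin{equation}\label{eq: QEI}
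T(G)\ \ge\ b_G\ \ge\ -\frac c{24}\int\frac{G'^2}{G}.
\end{equation}
The lower bound on the right also holds for $Y(e,G)$ whenever $e$ is a Virasoro vector.
This is because $\cM$ is an orthogonal sum of unitary lowest weight representations for the modes of $e$, with central charge at most $c$.

We call a vector \textbf{elementary} if it is $\Omega$, a Hermitian vector of dimension one, or a Virasoro vector.
Put
\[
\kappa_G=\int\frac{1+G'^2}{G},\qquad \cE_G(\psi)=\ip{T(G)}_\psi+(1+c)\kappa_G\norm{\psi}^2 .
\]
By \eqref{eq: straighten T} and \eqref{eq: QEI}, every unit vector $\psi\in\cH^\infty$ satisfies
\begin{equation}\label{eq: E lower}
\cE_G(\psi)\ \ge\ \ell_G^{-1}\ip{L_0}_{U\psi}+\kappa_G,\qquad\text{and}\qquad \kappa_G\ge\ell_G .
\end{equation}

\begin{lem}\label{lem: local bound}
Let $a$ be elementary.
There is a constant $C$, independent of $G$, such that
\[
|\ip{Y(a,\varphi)}_\psi|\le C\,\cE_G(\psi)
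\]
for all $\psi\in\cH^\infty$ and all $\varphi\in C^\infty(S^1)$ with $|\varphi|\le G^{d_a-1}$ and $|\varphi'|\le G^{d_a-2}$.
\end{lem}
\begin{proof}
We may assume that $\varphi$ is real and $\norm\psi=1$.
If $a=\Omega$, the left-hand side is $|\int\varphi|\le\ell_G$.

Suppose that $d_a=1$, and normalize $\norm a=1$.
The Sugawara vector $e=\frac12a_{(-1)}a$ is a Virasoro vector, and $e_0=\frac12a_0^2+\sum_{m>0}a_{-m}a_m\le L_0$.
Hence $\sum_m|\ip{a_m}_\eta|^2\le2\ip{L_0}_\eta$ for every smooth unit vector $\eta$.
Since $|\tilde\varphi|\le1$, the Cauchy--Schwarz inequality together with \eqref{eq: straighten primary} and \eqref{eq: E lower} gives
\[
|\ip{Y(a,\varphi)}_\psi|\le\big(2\ip{L_0}_{U\psi}\big)^{1/2}\le\ell_G^{-1}\ip{L_0}_{U\psi}+\ell_G\le\cE_G(\psi).
\]

Finally, suppose that $a$ is a Virasoro vector.
The functions $G_\pm=2G\pm\varphi$ satisfy $G_\pm\ge G$ and $\int G_\pm'^2/G_\pm\le8\kappa_G$.
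Applying \eqref{eq: QEI} to $Y(a,G_\pm)$, and then to $Y(\nu-a,G)$, we get
\[
|\ip{Y(a,\varphi)}_\psi|\le2\ip{Y(a,G)}_\psi+\tfrac c3\kappa_G\le2\ip{T(G)}_\psi+c\kappa_G\le2\cE_G(\psi).\qedhere
\]
\end{proof}

\section{The Schr\"odinger equation for higher-spin fields}\label{sec: ill-posed}

In this section we show that certain smeared fields of dimension at least three do not generate a time evolution on $\cH^\infty$.
For the application to Lie groups we need slightly more than primary fields.

\begin{defn}
A nonzero Hermitian quasi-primary vector $v$ of dimension $d\ge3$ is \textbf{almost primary} if each $L_jv$, $j\ge2$, is a linear combination of vectors $L_{-1}^ra$ with $a$ elementary.
\end{defn}

Fix such a $v$ and put $n=d-1\ge2$.
Fix also a real function $g\in C^\infty(S^1)$ which has at least one zero and whose zeros are all simple, for example $g=\sin\theta$.
Set
\[
f=g^n,\qquad H=Y(v,f).
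\]
A \textbf{smooth solution} on $[0,\tau]$ is a continuous map $\psi:[0,\tau]\to\cH^\infty$ such that
\[
\psi(t)=\psi(0)+i\int_0^tH\psi(t')\,dt'.
\]
Along a smooth solution we have $\frac d{dt}\ip X_{\psi(t)}=\ip{i[X,H]}_{\psi(t)}$ for every continuous operator $X$ on $\cH^\infty$.
In particular $\norm{\psi(t)}$ and $\ip H_{\psi(t)}$ are constant, and a smooth solution is determined by its initial value.
We do not assume that $H$ has a self-adjoint extension.

\subsection{A virial inequality}

In the formula \eqref{eq: commutator} for $[L_k,v_m]$, the vector $L_jv$ appears with a coefficient of degree $j+1$ in $k$.
A term $L_{-1}^ra$ in $L_jv$ has $r=d-j-d_a$, and contributes a further factor of degree $r$.
Thus
\begin{equation}\label{eq: L v modes}
[L_k,v_m]=(nk-m)v_{k+m}+\sum_aq_a(k,m)\,a_{k+m},\qquad\deg q_a\le d+1-d_a,
\end{equation}
where $a$ runs over a finite set of elementary vectors and the $q_a$ are polynomials.
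After smearing, this becomes
\begin{equation}\label{eq: T H}
i[T(h),H]=Y\big(v,\,ng^{n-1}(h'g-hg')\big)+\sum_aY\big(a,B_a(h)\big),
\end{equation}
where $B_a(h)$ is a fixed linear combination of products $h^{(j)}f^{(k)}$ with $j+k\le n+2-d_a$.

\begin{prop}\label{prop: virial}
Let $\tau>0$, and let $s$ be an exponent for which \eqref{eq: form bound} holds for $v$.
There is a constant $C$ such that every smooth solution on $[0,\tau]$ with $\norm{\psi(0)}=1$ satisfies
\[
|\ip H_{\psi(0)}|\le C\mu\,\big(\ip{L_0}_{\psi(0)}+\mu\big),
\qquad\text{where }\ \mu=2\log\Big(2\sup_{0\le t\le\tau}\norm{\psi(t)}_s\Big).
\]
\end{prop}
\begin{proof}
Note that $\mu\ge1$.
Put $\delta=e^{-\mu}$ and $G=(g^2+\delta^2)^{1/2}$.
Implicit constants below do not depend on $\delta$ or on the solution.
The zeros of $g$ are simple and $|G'|\le|g'|$, so $\kappa_G\lesssim\mu$.
By \eqref{eq: form bound} and the choice of $\delta$,
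\begin{equation}\label{eq: small error}
|\ip{Y(v,\varphi)}_{\psi(t)}|\lesssim\delta^{-1}\sup|\varphi| .
\end{equation}

Write $\varphi\prec G^\alpha$ if $|\varphi^{(j)}|\lesssim G^{\alpha-j}$ for each $j\ge0$, and $\varphi\prec\mu G^\alpha$ if $\varphi/\mu\prec G^\alpha$.
Since $|g|\le G\lesssim1$, we have $g\prec G$, and hence $f\prec G^n$.
The chain rule gives $G\prec G$.
If $h\prec G$, then counting derivatives shows that $B_a(h)\prec G^{d_a-1}$.
So with $\cE(t)=\cE_G(\psi(t))$, Lemma \ref{lem: local bound} yields
\begin{equation}\label{eq: remainder}
|\ip{T(h)}_{\psi(t)}|+\sum_a|\ip{Y(a,B_a(h))}_{\psi(t)}|\lesssim\cE(t)\qquad\text{when }h\prec G .
\end{equation}

We first apply \eqref{eq: T H} with $h=G$.
We have $G'g-Gg'=-\delta^2g'/G$, which is $O(\delta)$.
By \eqref{eq: small error} and \eqref{eq: remainder}, it follows that $|\cE'(t)|\lesssim\cE(t)+1$.
To estimate $\cE(0)$, apply \eqref{eq: QEI} to the function $2+\max|g|-G\ge1$.
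This gives $\ip{T(G)}_{\psi(0)}\lesssim\ip{L_0}_{\psi(0)}+1$.
Gronwall's inequality now shows that
\begin{equation}\label{eq: energy conserved}
\cE(t)\lesssim\ip{L_0}_{\psi(0)}+\mu\qquad(0\le t\le\tau).
\end{equation}

We next construct a test function which measures the center of energy.
Fix a function $y$ on the complement of the zeros of $g$ such that $y'=1/g$.
Fix a smooth function $\chi:\bbR\to[0,1]$ which vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$.
Set
\[
y_\delta=\chi(g/\delta)\,y,\qquad w=g\,y_\delta .
\]
Where $|g|\ge\delta$, the functions $|g|$ and $G$ are comparable, and we have $|y|\lesssim\mu$ and $|y^{(j)}|\lesssim G^{-j}$ for $j\ge1$.
The derivatives of $\chi(g/\delta)$ are supported where $G$ is comparable to $\delta$, so $\chi(g/\delta)\prec G^0$.
Therefore $y_\delta\prec\mu G^0$ and $w\prec\mu G$.

For $h=w$, the test function of $v$ in \eqref{eq: T H} is
\[
ng^{n-1}(w'g-wg')=nf+nf\,(gy_\delta'-1).
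\]
The last term vanishes where $|g|>2\delta$, and so it is $O(\mu\delta^n)$.
By \eqref{eq: small error} and \eqref{eq: remainder}, the function $D(t)=\ip{T(w)}_{\psi(t)}$ satisfies
\[
|D(t)|\lesssim\mu\,\cE(t),\qquad |D'(t)-n\ip H_{\psi(0)}|\lesssim\mu\,(\cE(t)+1).
\]
Integrating the second estimate over $[0,\tau]$, and using the first together with \eqref{eq: energy conserved}, proves the proposition.
\end{proof}

\subsection{Wave packets and ill-posedness}

We now produce vectors for which the left-hand side of the virial inequality is large.
Let $\xi\in\cM$ be a unit vector of lowest energy, so that $a_m\xi=0$ for all $a\in\cV$ and $m>0$.
Define
\[
\iota:C^\infty(S^1)^2\to\cH^\infty,\qquad\iota(\varphi_1,\varphi_2)=T(\varphi_1)\xi+Y(v,\varphi_2)\xi .
\]

\begin{lem}\label{lem: packets}
For all large integers $p$ there is $\Phi_p\in C^\infty(S^1)^2$ such that $\psi_p=\iota(\Phi_p)$ is a unit vector and
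\[
|\ip H_{\psi_p}|\gtrsim p^n,\qquad\ip{L_0}_{\psi_p}\lesssim p,\qquad\norm{\Phi_p}_{C^k}\lesssim p^k\ \text{ for each }k .
\]
\end{lem}
\begin{proof}
Let $a$ and $b$ be Hermitian quasi-primary vectors of positive dimension.
For $q\ge1$ we have $\ip{a_{-q}\xi,b_{-q}\xi}=\ip{[b_q,a_{-q}]}_\xi$.
Since $b_{(d_a+d_b-1)}a=\ip{a,b}\Omega$, formula \eqref{eq: commutator} gives
\begin{equation}\label{eq: asymptotics}
\ip{a_{-q}\xi,b_{-q}\xi}=\frac{\ip{a,b}}{(d_a+d_b-1)!}\,q^{d_a+d_b-1}+O(q^{d_a+d_b-2}).
\end{equation}

The function $f$ is real and not constant, so we may fix $m\ge1$ with $\hat f(m)\ne0$.
Let $p>m$.
By \eqref{eq: asymptotics}, the norms of $L_{-p}\xi$ and $v_{m-p}\xi$ are of exact order $p^{3/2}$ and $p^{d-1/2}$ as $p\to\infty$.
Let $\eta_1$ and $\eta_2$ be their normalizations.
These have different energies, and so are orthogonal.

Since $v_m\xi=0$, equation \eqref{eq: L v modes} gives
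\[
v_mL_{-p}\xi=(np+m)\,v_{m-p}\xi-\sum_aq_a(-p,m)\,a_{m-p}\xi .
\]
Take the inner product with $v_{m-p}\xi$.
The first term contributes a quantity of exact order $p^{2d}$.
The term $a=\Omega$ vanishes.
Every other $a$ is orthogonal to $v$, and so contributes $O(p^{d+1-d_a}p^{d+d_a-2})=O(p^{2d-1})$.
We conclude that
\[
|\ip{H\eta_1,\eta_2}|=|\hat f(m)|\,|\ip{v_m\eta_1,\eta_2}|\gtrsim p^{2d-3/2-(d-1/2)}=p^n .
\]
For a suitable phase $\zeta$, the vector $\psi_p=(\eta_1+\zeta\eta_2)/\sqrt2$ satisfies $|\ip H_{\psi_p}|\ge|\ip{H\eta_1,\eta_2}|$.
It has energy $O(p)$, and it is the image under $\iota$ of a pair of bounded multiples of $e^{-ip\theta}$ and $e^{i(m-p)\theta}$.
\end{proof}

\begin{thm}\label{thm: ill-posed}
Let $v$ be almost primary of dimension $d\ge3$.
Let $g\in C^\infty(S^1)$ be real, with at least one zero and with only simple zeros, and let $H=Y(v,g^{d-1})$.
Then for every $\Phi$ outside a meagre subset of $C^\infty(S^1)^2$, the smooth vector $\iota(\Phi)$ is not the initial value of a smooth solution on any interval $[0,\tau]$ with $\tau>0$.
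\end{thm}
\begin{proof}
Taking a union over $\tau=1,\frac12,\frac13,\dots$, we see that it suffices to treat a fixed $\tau$.
The pairs $(\Phi,\psi)$ in which $\psi$ is a smooth solution with $\psi(0)=\iota(\Phi)$ form a closed subspace of the Fr\'echet space $C^\infty(S^1)^2\times C([0,\tau],\cH^\infty)$.
Its projection to the first factor is continuous and injective.

Suppose that the image of this projection is not meagre.
By the open mapping theorem \cite[Theorem 2.11]{Rud91}, the projection is then a homeomorphism onto $C^\infty(S^1)^2$.
Thus a solution exists for every $\Phi$, and $\sup_t\norm{\psi(t)}_s\le C\norm{\Phi}_{C^k}$ for some $C$ and $k$.
For the initial vectors of Lemma \ref{lem: packets}, the number $\mu$ in Proposition \ref{prop: virial} is therefore $O(\log p)$.
The proposition then gives $p^n\lesssim p\log p$, which is impossible because $n\ge2$.
\end{proof}

\section{Lie groups of local symmetries}\label{sec: groups}

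Let $\cS$ be a set of Hermitian quasi-primary vectors with $\nu\in\cS$.
By a \textbf{Lie group} we mean one modelled on a locally convex space.
It \textbf{has an exponential function} if every element of its Lie algebra is tangent to a smooth one-parameter subgroup, as is the case for every regular Lie group.
For a unitary representation $\pi$ of a Lie group, we write $\cD$ for the space of vectors with smooth orbit maps, and $d\pi$ for the derived representation on $\cD$.

\begin{defn}\label{def: integrable}
The family $\cS$ is \textbf{Lie integrable} on $\cM$ if there is a Lie group $\cG$ with an exponential function, and a unitary representation $\pi$ of $\cG$ on $\cH$, such that the following hold:
\begin{enumerate}
\item $\cM\subset\cD$.
\item For every $a\in\cS$ and every real $f\in C^\infty(S^1)$ there is $X\in\Lie(\cG)$ such that $d\pi(X)-iY(a,f)$ is a scalar on $\cM$.
\end{enumerate}
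\end{defn}

Smooth projective representations are covered by passing to a central extension of the group \cite{JN19}.
This notion is different from the integrability of VOAs introduced in \cite{HT26}, which characterizes the existence of a conformal net.

\subsection{Lie conformal subalgebras}

We use the term \textbf{Lie conformal subalgebra} for a graded, $\Theta$-invariant subspace $\cR\subset\cV$ which contains $\Omega$ and $\nu$ and is closed under the products $a_{(s)}b$ with $s\ge0$.
Such a subspace is invariant under $L_j$ for $j\ge-1$.
Let $Q(k)$ be the space of quasi-primary vectors of dimension $k$ in $\cR$.
Each $Q(k)$ is spanned by Hermitian vectors, and by unitarity $\cR=\bigoplus_k\bbC[L_{-1}]Q(k)$.
We write $\cR_\cS$ for the Lie conformal subalgebra spanned by $\Omega$, $\cS$, and all iterated products of elements of $\cS$ with $s\ge0$.

\begin{defn}
A Lie conformal subalgebra $\cR$ is of \textbf{Virasoro--current type} if
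\[
\cR=\bbC\Omega\oplus\bigoplus_{j=1}^r\bbC[L_{-1}]\,(\bbC e^j\oplus\mathfrak g_j),
\]
where the $e^j$ are Virasoro vectors with sum $\nu$, the $\mathfrak g_j$ are $\Theta$-invariant Lie subalgebras of $\cV(1)$, and the modes of vectors in different summands commute.
\end{defn}

In this case the skew-symmetric smeared fields give a projective representation of
\begin{equation}\label{eq: classical algebra}
\bigoplus_{j=1}^rC^\infty(S^1,\mathfrak k_j)\rtimes\Vect(S^1),
\end{equation}
where $\mathfrak k_j$ is the compact real form of $\mathfrak g_j$ fixed by $\Theta$.

The next lemma is a unitary counterpart of the classification of finite semisimple Lie conformal algebras \cite{DK98}.
We give a direct proof, finding idempotents by the variational method of \cite{MN93}.

\begin{lem}\label{lem: low weight}
If $Q(k)=0$ for all $k\ge3$, then $\cR$ is of Virasoro--current type.
\end{lem}
\begin{proof}
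We use induction on $\dim Q(2)$, allowing $\cV$ to vary.
If $Q(2)=\bbC\nu$, we take $r=1$ and $\mathfrak g_1=Q(1)$.

Suppose that $\dim Q(2)>1$, and let $\cA$ be the real inner product space of Hermitian vectors in $Q(2)$.
For $a,b\in\cA$, skew-symmetry and the commutator formula give
\[
b_{(1)}a=a_{(1)}b-L_{-1}a_{(2)}b,\qquad L_1a_{(1)}b=a_{(2)}b=-b_{(2)}a .
\]
Hence $a\cdot b=\frac14(a_{(1)}b+b_{(1)}a)$ is a commutative product on $\cA$, with unit $\nu$.
The trilinear form $\ip{a\cdot b,b'}=\frac12\ip{a_0b,b'}$ is symmetric.
Let $a$ maximize $\ip{a\cdot a,a}$ on the unit sphere of $\nu^\perp\subset\cA$.
Then $a\cdot a=\norm\nu^{-2}\nu+\beta a$ for some real $\beta$.
The polynomial $x^2-\beta x-\norm\nu^{-2}$ has distinct real roots, so the algebra $\bbR\nu+\bbR a$ contains an idempotent $e\ne0,\nu$.
Thus $e$ and $e'=\nu-e$ are Virasoro vectors in $\cR$.

The modes $e_k$ and $e'_k$ with $|k|\le1$ preserve $\cR$, and they form a unitary representation of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.
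It is a direct sum of tensor products of two irreducible lowest weight representations.
If both factors of some summand were nontrivial, the dimensions of the weight spaces of $\cR$ would be unbounded, contrary to the hypothesis.
It follows that
\[
\cR=(\cR\cap\ker e'_{-1})+(\cR\cap\ker e_{-1}).
\]
The kernels of $e'_{-1}$ and $e_{-1}$ in $\cV$ are the commutants of $e'$ and $e$.
They are mutually commuting simple unitary VOAs with conformal vectors $e$ and $e'$, and they intersect in $\bbC\Omega$ (see \cite[\S5]{CKLW18}).
On each of them, the modes of its own conformal vector agree with $L_j$ for $j\ge-1$.
So the two terms above are Lie conformal subalgebras of these VOAs which satisfy the hypothesis of the lemma and have smaller $Q(2)$.
The inductive hypothesis completes the proof.
\end{proof}

\begin{lem}\label{lem: dichotomy}
A Lie conformal subalgebra which is not of Virasoro--current type contains an almost primary vector.
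\end{lem}
\begin{proof}
By Lemma \ref{lem: low weight} there is a least $d\ge3$ with $Q(d)\ne0$.
Choose a nonzero Hermitian $v\in Q(d)$.
If $d=3$, then $L_2v\in\cV(1)$ and $L_3v\in\bbC\Omega$, so $v$ is almost primary.

Suppose that $d\ge4$, and let $\cR^0=\bigoplus_{k\le2}\bbC[L_{-1}]Q(k)$.
This space contains all vectors of $\cR$ of dimension less than $d$.
A product $a_{(s)}b$ with $s\ge0$ and $d_a,d_b\le2$ has dimension at most $3$, and so $\cR^0$ is a Lie conformal subalgebra.
By Lemma \ref{lem: low weight} it is spanned by vectors $L_{-1}^ra$ with $a$ elementary.
Since it contains $L_jv$ for all $j\ge2$, the vector $v$ is almost primary.
\end{proof}

\subsection{The classification}

We now pass from the generating fields to all fields of $\cR_\cS$.

\begin{lem}\label{lem: group gives solutions}
Suppose that $\cS$ is Lie integrable on $\cM$.
Then $\cD\subset\cH^\infty$, and $\cD$ is invariant under all smeared fields of $\cR_\cS$.
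If $v\in\cR_\cS$ is a Hermitian quasi-primary vector and $f$ is real, then every vector of $\cD$ is the initial value of a smooth solution for $Y(v,f)$.
\end{lem}
\begin{proof}
Choose $X_0\in\Lie(\cG)$ such that $d\pi(X_0)-iL_0$ is a scalar on $\cM$.
The operator $d\pi(X_0)$ is skew-symmetric and $L_0$ is essentially self-adjoint on $\cM$.
Hence $\cD\subset\cH^1$, and the same identity holds on $\cD$.
As $d\pi(X_0)$ preserves $\cD$, we get $\cD\subset\cH^\infty$.
Pairing with vectors of $\cM$ now shows that all of the identities in Definition \ref{def: integrable} hold on $\cD$.

Let $\mathfrak a$ be the complex Lie algebra of operators on $\cD$ spanned by $d\pi(\Lie(\cG))$ and the identity.
Call a homogeneous vector $a$ good if $Y(a,h)|_\cD\in\mathfrak a$ for all $h\in C^\infty(S^1)$.
The vacuum and the elements of $\cS$ are good.
If $a$ and $b$ are good, then by \eqref{eq: commutator} the operator
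\[
[a_m,Y(b,e^{-im\theta}h)]=\sum_{s=0}^{d_a+d_b-1}\binom{m+d_a-1}{s}Y(a_{(s)}b,h)
\]
lies in $\mathfrak a$ for every $m\in\bbZ$.
The binomial coefficients are linearly independent polynomials in $m$, so each $a_{(s)}b$ is good.
Hence all homogeneous vectors of $\cR_\cS$ are good.

If $Y(v,f)|_\cD\in\mathfrak a$ is symmetric, then $iY(v,f)=d\pi(X)+i\alpha$ on $\cD$ for some $X\in\Lie(\cG)$ and $\alpha\in\bbR$.
For $\psi\in\cD$, put $\psi(t)=e^{i\alpha t}\pi(\exp tX)\psi$.
This solves the Schr\"odinger equation in $\cH$.
The map $(t',t)\mapsto\pi(\exp t'X_0)\psi(t)$ is smooth, so $L_0^k\psi(t)$ is continuous in $t$ for every $k$.
Thus $\psi(t)$ is a smooth solution.
\end{proof}

Combining these lemmas with Theorem \ref{thm: ill-posed}, we obtain the main result.

\begin{thm}\label{thm: main}
Let $\cV\ne\bbC\Omega$ be a simple unitary VOA, and let $\cM$ be $\cV$ or any energy-bounded irreducible unitary $\cV$-module.
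Let $\cS$ be a set of Hermitian quasi-primary vectors which contains the conformal vector.
Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\cR_\cS$ is of Virasoro--current type.
\item $\cR_\cS$ contains no nonzero quasi-primary vector of dimension at least three.
\item For every Hermitian quasi-primary $v\in\cR_\cS$ and every real $f$, the operator $Y(v,f)$ is essentially self-adjoint on $\cM$ and its unitary group acts continuously on $\cH^\infty$.
\end{enumerate}
If $\cS$ is Lie integrable on $\cM$, then these conditions hold.
When they hold, the smeared fields of $\cR_\cS$ integrate to a strongly continuous projective unitary representation of the simply connected Lie group with Lie algebra \eqref{eq: classical algebra}.
\end{thm}
\begin{proof}
Conditions (i) and (ii) are equivalent by Lemma \ref{lem: low weight}.
Suppose that they fail.
By Lemma \ref{lem: dichotomy} there is an almost primary $v\in\cR_\cS$.
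Theorem \ref{thm: ill-posed} provides a vector $\iota(\Phi)\in\cH^\infty$ which is not the initial value of a smooth solution for $Y(v,\sin^{d-1}\theta)$, so (iii) fails.
If $\cS$ were Lie integrable, then $\iota(\Phi)$ would lie in $\cD$, because $\xi\in\cD$ and $\cD$ is invariant under the smeared fields of $\cR_\cS$.
This contradicts the last assertion of Lemma \ref{lem: group gives solutions}.

The remaining implications are classical.
If (i) holds, the fields in question are sums of Virasoro fields, currents and scalars.
These fields and their commutators with $L_0$ are bounded from $\cH^{s+1}$ to $\cH^s$ for all $s$, continuously in the test function \cite{GW84,GW85}.
Under these bounds, condition (iii) is given by \cite[\S2]{TL99}, and the existence of the projective representation by \cite[\S5]{TL99}.
\end{proof}

\subsection{Examples}

\begin{cor}\label{cor: W}
A family which contains the conformal vector and a nonzero Hermitian quasi-primary vector of dimension at least three is not Lie integrable on any energy-bounded irreducible unitary module.
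\end{cor}

This applies to the generators of $W_3$ at every central charge $c\ge2$, where the vacuum representation is unitary by \cite{CTW23}.
It applies equally to every unitary quotient of $W_N$ or $W_{1+\infty}$ in which a generator of dimension at least three is nonzero.

Fields of dimension two can also be obstructed, because their commutators may contain fields of dimension three.

\begin{cor}
Let $\cV$ be the moonshine module \cite{FLM88}, and let $\cS$ be the set of Hermitian vectors in its Griess algebra $\cV(2)$.
Then $\cS$ is not Lie integrable on $\cV$.
\end{cor}
\begin{proof}
The moonshine module is unitary \cite{CKLW18}.
A Virasoro vector has central charge at least $\frac12$ \cite{FQS86}, and $c=24$.
A subalgebra of Virasoro--current type therefore has $\dim Q(2)\le48$.
For $\cR_\cS$ we have $\dim Q(2)=196884$.
\end{proof}

\section{Exponentiation along non-negative vector fields}\label{sec: well-posed}

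In this section $\cM=\cV$, the vector $v$ is Hermitian and primary of dimension $d\ge3$, and $n=d-1$.
If $g$ is strictly positive, then \eqref{eq: straighten T} and \eqref{eq: straighten primary} conjugate $T(g)$ to a multiple of $L_0$ plus a constant, and $Y(v,g^n)$ to a multiple of $v_0$.
So $Y(v,g^n)$ generates a unitary group which acts continuously on $\cH^\infty$ and commutes with $T(g)$.
Following \cite{CTW22}, we approximate a non-negative $g$ by strictly positive functions.
The new task is to control these groups on $\cH^\infty$, uniformly in the approximation.

\subsection{Improved energy bounds}

We use the following result of Dong, Ren, Xu and Zhu \cite[\S5]{DRXZ26}: in a simple unitary VOA, every homogeneous vector $a$ satisfies
\begin{equation}\label{eq: DRXZ}
\norm{a_m\psi}\le C_a(1+|m|)^{d_a}\norm\psi_{d_a}.
\end{equation}
We lower the order by a recursion going back to \cite{GW85,BSM90}, and recover the zero mode by covariance as in \cite[Proposition 3.1]{CTW22}.

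\begin{lem}\label{lem: improved}
For all $m\in\bbZ$ and $\psi\in\cH^\infty$,
\[
\norm{v_m\psi}\lesssim\norm\psi_{n+1/8}+|m|^n\norm\psi_{1/2}+|m|^{n+1/2}\norm\psi .
\]
\end{lem}
\begin{proof}
Let $0\le\beta<1$, and suppose that $b_0$ is bounded from $\cH^{d_b-\beta}$ to $\cH$ for every homogeneous $b$ with $d_b\ge2$.
By \eqref{eq: DRXZ} this holds for $\beta=0$.
We will deduce the same statement for $\beta'=(1+\beta)/2$.

Let $a$ be Hermitian and quasi-primary of dimension $h\ge2$.
Let $P_E$ be the projection onto the vectors of energy at most $E$.
For even $s$, skew-symmetry expresses $a_{(s)}a$ in terms of the vectors $L_{-1}^ja_{(s+j)}a$ with $j\ge1$.
So by \eqref{eq: commutator}, $[a_m,a_{-m}]$ is a combination of the operators $(a_{(s)}a)_0$ with $s$ odd, with coefficients of degree at most $s$ in $m$.
Here $a_{(s)}a$ has dimension $2h-1-s$, which is at least $2$ unless $s=2h-1$.
For $1\le m\le E$ we obtain
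\[
\norm{[a_m,a_{-m}]P_E}\lesssim mE^{2h-2-\beta}+m^{2h-1}.
\]
We also have
\[
\norm{a_mP_E}^2=\norm{a_{-m}P_{E-m}}^2\le\norm{a_mP_{E-m}}^2+\norm{[a_m,a_{-m}]P_E},
\]
and $a_mP_E=0$ when $E<m$.
Iterating at most $E/m$ times gives $\norm{a_mP_E}\lesssim E^{h-\beta'}+m^{h-1}E^{1/2}$.
For negative modes we use $\norm{a_{-m}P_E}=\norm{a_mP_{E+m}}$ and $\beta'\ge\frac12$.
Since a mode maps different weight spaces to orthogonal subspaces, it follows that
\begin{equation}\label{eq: improved}
\norm{a_m\psi}\lesssim\norm\psi_{h-\beta'}+|m|^{h-1}\norm\psi_{1/2}+|m|^{h-1/2}\norm\psi
\end{equation}
for all $m\ne0$.

In particular $Y(a,\varphi)$ is bounded from $\cH^{h-\beta'}$ to $\cH$ whenever $\hat\varphi(0)=0$.
As $[L_1,a_{-1}]=ha_0$, there is a M\"obius transformation whose unitary $U$ satisfies $Ua_{-1}U^*=Y(a,\varphi)$ with $\hat\varphi(0)\ne0$.
This operator is also bounded from $\cH^{h-\beta'}$ to $\cH$, so \eqref{eq: improved} holds for $m=0$ as well.

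For a general $b$ with $d_b\ge2$, the mode $b_0$ is a linear combination of zero modes of Hermitian quasi-primary vectors of dimension at most $d_b$.
Those of dimension at most one are covered by \eqref{eq: DRXZ}.
This proves the statement for $\beta'$.
After three steps we reach $\beta'=\frac78$, and \eqref{eq: improved} for $a=v$ is the desired estimate.
\end{proof}

\subsection{Propagation of smoothness}

We let $g$ range over the strictly positive functions in a fixed bounded subset of $C^\infty(S^1)$, and we let $\lambda\ge1$.
Implicit constants will be independent of $g$ and $\lambda$.
Put $f=g^n$ and $G=g+\lambda^{-1}$.
Glaeser's inequality $g'^2\le2g\sup|g''|$ shows that $b_g$ and $b_G$ are uniformly bounded below.
Fix $C_0$ such that $b_g+C_0\ge1$ and $b_G+C_0\ge1$, and set
\[
A=1+L_0,\qquad N=T(g)+C_0,\qquad N_\lambda=N+\lambda^{-1}L_0=T(G)+C_0 .
\]
By \eqref{eq: straighten T}, the closures of $N$ and $N_\lambda$ are self-adjoint and bounded below by $1$.

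\begin{lem}\label{lem: derivative bound}
For each $j\ge1$ and all $\psi\in\cH^\infty$,
\[
\norm{Y(v,f^{(j)})\psi}\lesssim\lambda^{(j-1)/2+7/8}\,\norm{N_\lambda^d\psi}.
\]
\end{lem}
\begin{proof}
Say that $\varphi$ has type $\alpha$ if $|\varphi^{(k)}|\lesssim G^{\alpha-k/2}$ for each $k\ge0$.
By Glaeser's inequality, $g$ and $G$ have type $1$.
Hence $f$ has type $n$ and $G^{-n}$ has type $-n$.
Since $\lambda G\ge1$, the function $\varphi=\lambda^{-(j-1)/2}f^{(j)}$ has type $n-\frac12$.

Let $\ell=\ell_G$, so that $1\lesssim\ell\le\lambda$, and let $\gamma$, $U$ and $\tilde\varphi$ be as in \eqref{eq: straighten primary}.
Then $\tilde\varphi\circ\gamma$ has type $-\frac12$.
Differentiating $\tilde\varphi$ corresponds to applying $\ell G\frac d{d\theta}$ to $\tilde\varphi\circ\gamma$, and $G\frac d{d\theta}$ raises the type by $\frac12$.
Thus $|\tilde\varphi^{(k)}\circ\gamma|\lesssim\ell^kG^{(k-1)/2}$.
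Using $\gamma'=1/(\ell G)$ for the last bound, we find
\[
\norm{\tilde\varphi}_{L^2}\lesssim\lambda^{1/2},\qquad
\norm{\tilde\varphi'}_{L^2}\lesssim\ell,\qquad
\norm{\tilde\varphi^{(k)}}_{L^2}\lesssim\ell^{k-1/2}\quad(k\ge2).
\]
Let $c_m$ be the Fourier coefficients of $\tilde\varphi$.
The Cauchy--Schwarz inequality gives
\[
\sum_m|c_m|\lesssim\lambda^{3/4},\qquad\sum_m|m|^\sigma|c_m|\lesssim\ell^\sigma\quad\text{for }\sigma=n,\ n+\tfrac12 .
\]
For the first sum, split at $|m|=\lambda^{1/2}$ and use the bounds with $k=0$ and $k=1$.
For the second, split at $|m|=\ell$ and use those with $k=n$ and $k=n+2$.

By \eqref{eq: straighten T}, we have $\norm{U\psi}_\sigma\lesssim\ell^\sigma\norm{N_\lambda^d\psi}$ for $0\le\sigma\le d$.
Lemma \ref{lem: improved} now yields
\[
\norm{Y(v,\varphi)\psi}=\ell^{-n}\norm{Y(v,\tilde\varphi)U\psi}
\lesssim\big(\lambda^{3/4}\ell^{1/8}+\ell^{1/2}\big)\norm{N_\lambda^d\psi}\lesssim\lambda^{7/8}\norm{N_\lambda^d\psi}.\qedhere
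\]
\end{proof}

The point of this estimate is that $\frac78<1$.
It lets us bound commutators with powers of $L_0$ without loss of order, up to a quantity conserved by the evolution.

\begin{prop}\label{prop: commutator}
Let $k\ge1$ be an integer, and put $K=d(1+16k)$ and $H=Y(v,f)$.
Then for all $\psi\in\cH^\infty$,
\[
\norm{[A^k,H]\psi}\lesssim\norm\psi_k+\norm{N^K\psi}.
\]
\end{prop}
\begin{proof}
Since $[L_0,Y(v,\varphi)]=iY(v,\varphi')$, we have
\[
[A^k,H]=\sum_{j=1}^k\binom kj\,i^j\,Y(v,f^{(j)})A^{k-j}.
\]
Choose $\chi\in C_c^\infty((\frac12,2))$ such that $\sum_\lambda\chi(x/\lambda)=1$ for $x\ge1$, where $\lambda$ runs over $1,2,4,\dots$.
Fix $j$, and put $\chi_j(x)=x^{k-j}\chi(x)$ and $\eta_\lambda=\chi_j(A/\lambda)\psi$.
Then $A^{k-j}\psi=\sum_\lambda\lambda^{k-j}\eta_\lambda$ in $\cH^\infty$, and Lemma \ref{lem: derivative bound} gives
\[
\norm{Y(v,f^{(j)})A^{k-j}\psi}\lesssim\sum_\lambda\lambda^{k-1/8}\norm{N_\lambda^d\eta_\lambda}.
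\]
For $x\ge1$ we have $x^d\le\lambda^{1/16}+\lambda^{-k}x^K$.
Moreover $\norm{\eta_\lambda}\lesssim\lambda^{-k}\norm\psi_k$, and $\norm{N_\lambda^K\eta_\lambda}\lesssim\norm{N^K\psi}$ by Lemma \ref{lem: cutoff}.
By the spectral theorem, the last sum is therefore bounded by a constant times
\[
\sum_\lambda\Big(\lambda^{-1/16}\norm\psi_k+\lambda^{-1/8}\norm{N^K\psi}\Big),
\]
and both geometric series converge.
\end{proof}

\begin{thm}\label{thm: well-posed}
Let $\cV$ be a simple unitary VOA, let $v\in\cV$ be Hermitian and primary of dimension $d\ge3$, and let $g\in C^\infty(S^1)$ be non-negative.
Then $H=Y(v,g^{d-1})$ and all of its powers are essentially self-adjoint on $\cV$.
The group $e^{itH}$ acts continuously on $\cH^\infty$, and for every $k$ there are $C$ and $K$ such that
\[
\norm{e^{itH}\psi}_k\le Ce^{C|t|}\norm\psi_K\qquad(t\in\bbR,\ \psi\in\cH^\infty).
\]
\end{thm}
\begin{proof}
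For $0<\varepsilon\le1$ let $H_\varepsilon=Y(v,(g+\varepsilon)^n)$, and let $N$ be the operator associated with $g+\varepsilon$.
Let $\psi\in\cH^\infty$ and $\psi_\varepsilon(t)=e^{itH_\varepsilon}\psi$.
The group commutes with $N$, so
\[
\norm{N^K\psi_\varepsilon(t)}=\norm{N^K\psi}\lesssim\norm\psi_K
\]
by the linear energy bound for $T$.
As $H_\varepsilon$ is symmetric, Proposition \ref{prop: commutator} gives
\[
\Big|\frac d{dt}\norm{\psi_\varepsilon(t)}_k\Big|\le\norm{[A^k,H_\varepsilon]\psi_\varepsilon(t)}\lesssim\norm{\psi_\varepsilon(t)}_k+\norm\psi_K .
\]
By Gronwall's inequality, the stated estimate holds for $H_\varepsilon$, uniformly in $\varepsilon$.

By \eqref{eq: DRXZ}, we have $\norm{(H_\varepsilon-H_{\varepsilon'})\eta}\lesssim|\varepsilon-\varepsilon'|\,\norm\eta_d$.
Duhamel's formula then shows that $\psi_\varepsilon(t)$ converges in $\cH$ as $\varepsilon\to0$, locally uniformly in $t$.
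Interpolating with the uniform bounds, we see that it converges in $\cH^\infty$.
The limits define a unitary group which acts continuously on $\cH^\infty$, satisfies the stated estimate, commutes with $H$, and has derivative $iH$ there.
By Chernoff's lemma \cite[Lemma 2.1]{Che73}, the existence of such a group implies that all powers of $H$ are essentially self-adjoint on $\cH^\infty$.
They are continuous on $\cH^\infty$, in which $\cV$ is dense, so $\cV$ is also a core.
\end{proof}

For the vector fields of the M\"obius group, Theorems \ref{thm: ill-posed} and \ref{thm: well-posed} cover all cases.

\begin{cor}
Let $v\ne0$ be as in Theorem \ref{thm: well-posed}, and let $g=\alpha_0+\alpha_1\cos\theta+\alpha_2\sin\theta$ with real coefficients.
Then $Y(v,g^{d-1})$ has a self-adjoint extension whose unitary group acts continuously on $\cH^\infty$ if and only if $\alpha_1^2+\alpha_2^2\le\alpha_0^2$, that is, if and only if $g\frac d{d\theta}$ is not hyperbolic.
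\end{cor}
\begin{proof}
If the inequality holds, then $g$ or $-g$ is non-negative.
Otherwise $g$ has exactly two zeros, and both are simple.
\end{proof}

\begin{rem}
Every real test function is a difference of two strictly positive ones.
Thus the operators $Y(v,f)$ that exponentiate on $\cH^\infty$ span all of the smeared fields of $v$, but they do not form a vector space.
They generate an abstract group of higher-spin transformations of $\cH^\infty$, while Corollary \ref{cor: W} rules out a Lie group in the sense of Definition \ref{def: integrable}.
Theorem \ref{thm: ill-posed} does not assert that $Y(v,g^{d-1})$ fails to be essentially self-adjoint when $g$ changes sign, and we do not decide that question here.
\end{rem}

\appendix

\section{Commutators with energy cutoffs}\label{app: cutoff}

We keep the notation $A$, $N$ and $N_\lambda$ of Section \ref{sec: well-posed}.
The only analytic input is the linear energy bound $\norm{L_j\psi}_r\lesssim(1+|j|)^{r+3/2}\norm\psi_{r+1}$ for $r\ge0$ \cite{GW85}.

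\begin{lem}\label{lem: cutoff}
Let $\chi\in C_c^\infty(\bbR)$, and let $K\ge0$ be an integer.
Then for all $\psi\in\cH^\infty$,
\[
\norm{N_\lambda^K\chi(A/\lambda)\psi}\lesssim\norm{N^K\psi},
\]
uniformly in $\lambda$ and $g$.
\end{lem}
\begin{proof}
We first show that for all integers $j,r\ge0$,
\begin{equation}\label{eq: ad bound}
\norm{(A/\lambda)^r\,\ad_N^j\big(\chi(A/\lambda)\big)\psi}\lesssim\norm\psi .
\end{equation}
For any Schwartz function $\rho$ we have
\[
[L_k,\rho(A/\lambda)]=\lambda^{-1}L_k\,\rho_k(A/\lambda),\qquad\rho_k(x)=k\int_0^1\rho'(x-tk/\lambda)\,dt .
\]
Each Schwartz seminorm of $\rho_k$ is bounded by a polynomial in $|k|$ times a Schwartz seminorm of $\rho$, uniformly in $\lambda\ge1$.
Combining this with the Virasoro relations, we see by induction that $\ad_{L_{k_1}}\cdots\ad_{L_{k_j}}(\chi(A/\lambda))$ is a sum of a bounded number of terms
\[
\lambda^{-q}L_{m_1}\cdots L_{m_q}\,\rho(A/\lambda),\qquad q\le j,
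\]
where the indices $m_i$ and the seminorms of $\rho$ are polynomially bounded in $k_1,\dots,k_j$.
By the linear energy bound, $(A/\lambda)^r$ times such a term has norm at most a polynomial in the $|m_i|$ times $\sup_x|x^{r+q}\rho(x)|$.
Summing against the rapidly decreasing coefficients $\hat g(k_1)\cdots\hat g(k_j)$ proves \eqref{eq: ad bound}.

Now expand $N_\lambda^K=(N+\lambda^{-1}T(1))^K$ and move all factors of $N$ to the right.
Each commutator $[N,T(h)]$ is a smeared stress-energy tensor plus a scalar.
The result is a finite linear combination, with bounded coefficients, of terms
\[
\lambda^{-r}T(h_1)\cdots T(h_r)\,N^k,\qquad k\le K,
\]
with the $h_i$ in a bounded subset of $C^\infty(S^1)$.
We have $\norm{\lambda^{-r}T(h_1)\cdots T(h_r)\eta}\lesssim\norm{(A/\lambda)^r\eta}$, and
\[
N^k\chi(A/\lambda)=\sum_{j=0}^k\binom kj\ad_N^j\big(\chi(A/\lambda)\big)N^{k-j}.
\]
The lemma follows from \eqref{eq: ad bound} and $N\ge1$.
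\end{proof}

\end{document}
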